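# Weak Distributive Laws between the Giry Monad and Monads of Non-Deterministic Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak distributive laws between non-deterministic and probabilistic choice when maps are Borel instead of continuous. We show that no strong monad of sets with binary choice has such a law over the Giry monad on measurable spaces, or over the probability monad on quasi-Borel spaces. We then allow any well-pointed category containing the standard Borel spaces, and any extension of the Giry monad to it, and we show that the existence of a law is independent of ZFC. There is none if $V=L$. There is one, on a well-pointed topos and for the full non-empty powerset monad, after adding $\aleph_1$ random reals to $L$, and also under large cardinal hypotheses. Finally, we obtain a law in ZFC on a topos that is not well-pointed, and in which the standard Borel spaces embed fully. This law maps a random analytic set to the set of distributions of its selections.

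> *Parbleu, dit le Meunier, est bien fou du cerveau*
> *Qui prétend contenter tout le monde et son père.*
>
> La Fontaine, *Le Meunier, son Fils et l'Âne*, Fables, livre III, fable 1.

## 1. Introduction

Beck's distributive laws [3] are the classical way of composing two monads. By an argument of Plotkin's, they cannot compose non-deterministic choice with probabilistic choice [30]. Böhm [5] studied what remains when Beck's unit axioms are relaxed, and Garner [8] isolated the variant that concerns us here, under the name of weak distributive law.

That variant has succeeded in two settings. In the discrete setting, Goy and Petrişan [12] found a weak distributive law of the powerset monad over the finite distribution monad. In the topological setting, Goubault-Larrecq [10, 11] found laws of the Smyth, Hoare and Plotkin hyperspace monads over monads of continuous valuations, on suitable categories of spaces. The law of the Vietoris monad over the Radon monad is a special case, also obtained by Aristote [1].

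A program that draws $x$ uniformly from $[0,1]$ and then tests whether $x<1/2$ belongs to neither setting. Its distributions are not discrete and its maps are not continuous. Such programs are interpreted with the Giry monad on measurable spaces [9] or, at higher order, with quasi-Borel spaces [14]. Can non-deterministic choice be added to those semantics by a weak distributive law? The answer comes in three steps.

First, this is impossible on measurable spaces and on quasi-Borel spaces, whichever family of subsets and whichever measurable structure on it one chooses (Theorem 5.1).

One may then look for a better category. Call *concrete model* a well-pointed category containing the standard Borel spaces, together with an extension of the Giry monad, a strong monad of sets with binary choice, and a weak distributive law between them. Our main result is that **the existence of a concrete model is independent of ZFC** (Theorem 8.2). No large cardinal is needed for either direction.

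Finally, if one gives up concreteness, then ZFC suffices. We build a topos of sheaves that contains the standard Borel spaces as a full subcategory. On it, the Giry monad extends to a commutative monad, and the monad of inhabited subobjects weakly distributes over that extension (Theorem 11.1).

The reason why set theory intervenes is as follows. A weak distributive law turns binary choice into the choice of an arbitrary real number. Each layer of such choices acts as a quantifier over the reals, so every projective set is visible in the model. The law prevents the probability monad from forgetting those sets, and they must then obey a form of Fubini's theorem.

We use several existing ideas.

- The failure of Fubini's theorem for a well-ordering of the reals is due to Sierpiński [25]. Descriptive set theory was used to show that certain probability distributions on quasi-Borel spaces coincide by Sabok, Staton, Stein and Wolman [23].
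- Solovay showed that Lebesgue measure extends to all definable sets after adding random reals (see [24]), and Friedman [7] used random reals to obtain a Fubini theorem for non-measurable functions. Simpson [27] has advocated a probability theory on arbitrary sets.
- The left Kan extension of the Giry monad to presheaves appears in [29], and analytic sets have long served as constraints in stochastic control [4].
- Both of our positive results apply the relational criterion of [8, 13]. The work lies in building monads that satisfy it.

The independence theorem is about monads of sets, the counterpart of erratic non-determinism. It does not cover monads that identify distinct subsets at higher types, as the Hoare and Smyth constructions do, although Theorem 5.1 does (Remark 5.2). We do not treat recursion.

*Outline.* Section 2 gathers preliminaries. Part I defines concrete models (Section 3), derives consequences of the law (Section 4) and proves the impossibility theorems (Section 5). Part II builds a concrete model: the set theory is in Section 6, the monad in Section 7, the law in Section 8, and the weak composite monad in Section 9. Part III gives the monad (Section 10) and the law (Section 11) on sheaves.

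## 2. Preliminaries

We work in ZFC. Given two monads $N$ and $P$ on a category, a *weak distributive law* of $N$ over $P$ is a natural transformation $\lambda\colon PN\to NP$ such that

$$\lambda\circ P\eta^N=\eta^NP,\tag{1}$$

$$\lambda\circ P\mu^N=\mu^NP\circ N\lambda\circ\lambda N,\tag{2}$$

$$\lambda\circ\mu^PN=N\mu^P\circ\lambda P\circ P\lambda.\tag{3}$$

The *weak composite monad* is obtained by splitting the idempotent $N\mu^P\circ\lambda P\circ\eta^PNP$ on $NP$ [8].

Let $\mathbf{Bor}$ be the category of standard Borel spaces $A,B,C,\dots$ and Borel maps. When size or coding matters, we take its objects to be the Borel subsets of Cantor space. The Giry monad $\mathbf G$ maps $A$ to the standard Borel space of probability measures on $A$. We write $f_*\nu$ for $\mathbf Gf(\nu)$, $I$ for $[0,1]$, and $\ell$ for Lebesgue measure on $I$. We identify $\mathbf G2$ with $I$ through $\nu\mapsto\nu(\{1\})$, where $2=\{0,1\}$.

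A *kernel* is a Borel map $k\colon A\to\mathbf GB$. For $\nu\in\mathbf GA$, the measure $\nu\ltimes k$ on $A\times B$ has first marginal $\nu$ and conditional distributions $k$. A *coupling* of two measures is a measure on the product that has them as marginals. We write $\chi_Z$ for the characteristic map of a set $Z$, and $Z_a$ for the section $\{b\mid(a,b)\in Z\}$. For analytic and projective sets, see [18].

**Fact 2.1** ([18] for items 1–3, [17, Chapter 1] for item 4).

1. Every $\nu\in\mathbf GA$ is the image of $\ell$ under a Borel map $I\to A$.
2. If $q$ is a Borel surjection, then so is $\mathbf Gq$.
3. If $q$ is a Borel surjection and $f\circ q$ is Borel, then $f$ is Borel.
4. For every Borel map $f\colon A\to B$ there is a Borel map $D\colon\mathbf GA\times B\to\mathbf GA$ such that, for every $\alpha\in\mathbf GA$, we have $\alpha=\int D(\alpha,b)\,d(f_*\alpha)(b)$, and $D(\alpha,b)$ is concentrated on $f^{-1}(b)$ for $f_*\alpha$-almost every $b$.

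**Lemma 2.2.** *For all Borel maps $f\colon A\to B$ and $f'\colon A'\to B$, the following canonical maps have Borel sections:*

1. $\mathbf G(A\times_BA')\to\mathbf GA\times_{\mathbf GB}\mathbf GA'$;
2. $\langle\mathbf{GG}f,\mu^{\mathbf G}\rangle\colon\mathbf{GG}A\to\mathbf{GG}B\times_{\mathbf GB}\mathbf GA$.

*Proof.* Let $D$ and $D'$ be given by Fact 2.1(4) for $f$ and $f'$.

1. Map a pair $(\alpha,\alpha')$ with common image $\beta$ to $\int D(\alpha,b)\otimes D'(\alpha',b)\,d\beta(b)$.

2. Assume that $\mu^{\mathbf G}(\Theta)=f_*\alpha$, and let $h(\nu)=\int D(\alpha,b)\,d\nu(b)$. Then $\mu^{\mathbf G}(h_*\Theta)=\alpha$. The exceptional set in Fact 2.1(4) is $f_*\alpha$-null, hence $\nu$-null for $\Theta$-almost every $\nu$, and for those $\nu$ we have $f_*h(\nu)=\nu$. Hence $(\Theta,\alpha)\mapsto h_*\Theta$ is a section. It is Borel because $D$ is. ∎

A commutative square in a topos is a *near pullback* if its comparison map to the pullback is epic. A monad is *nearly cartesian* if it preserves epimorphisms, sends pullbacks to near pullbacks, and the naturality squares of its multiplication are near pullbacks.

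On a topos, the Kleisli morphisms of the monad $N$ of inhabited subobjects are the *total* relations $R\subseteq X\times Y$, namely those whose projection to $X$ is epic. We write $\ulcorner R\urcorner\colon X\to NY$ for the morphism that corresponds to $R$.

**Theorem 2.3** ([8, 13], building on [2, 6]). *Let $P$ be a nearly cartesian monad on an elementary topos. There is a weak distributive law $\lambda$ of $N$ over $P$ such that $\lambda\circ P\ulcorner R\urcorner=\ulcorner\overline PR\urcorner$ for every total relation $R\subseteq X\times Y$, where $\overline PR$ is the image of $PR$ in $PX\times PY$.*

The references use all subobjects. Since $P$ preserves epimorphisms, $\overline P$ preserves totality, so their law restricts to inhabited subobjects.

# Part I. Obstructions to a weak distributive law

## 3. Concrete models

We write $|X|$ for the set of *points* $1\to X$ of an object $X$. A category is *well-pointed* if any two parallel morphisms that agree on points are equal.

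**Definition 3.1.** A *concrete model* consists of:

1. a well-pointed category $\mathbf C$ with finite products;
2. a functor $J\colon\mathbf{Bor}\to\mathbf C$ that preserves finite products and induces bijections $A\to|JA|$;
3. a monad $P$ on $\mathbf C$ that *extends the Giry monad*: there is a natural isomorphism $J\mathbf G\cong PJ$ that commutes with units and multiplications;
4. a strong monad $N$ on $\mathbf C$ that is a *monad of sets with binary choice*: each $|NX|$ is a set of subsets of $|X|$; on points, $Nf$ is direct image, the unit is singleton, the multiplication is union, and the strength is $(x,K)\mapsto\{x\}\times K$; and $\{0,1\}\in|NJ2|$;
5. a weak distributive law $\lambda$ of $N$ over $P$.

We do not require $J$ to be full or $\mathbf C$ to be Cartesian closed. We omit $J$ from the notation, and we write $f_*\nu$ for $Pf(\nu)$ and $\delta_x$ for $\eta^P(x)$. Composing the strength with $Nf$ gives the following way of defining morphisms.

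**Trick A.** *For every morphism $f\colon X\times Y\to Y'$ and every $K\in|NY|$, there is a morphism $X\to NY'$ that maps each point $x$ to $\{f(x,y)\mid y\in K\}$.*

For example, multiplication $2\times2\to2$ and $K=\{0,1\}$ yield a morphism
$$d\colon2\to N2,\qquad d(0)=\{0\},\quad d(1)=\{0,1\}.$$
For $t\in I=\mathbf G2$, we let $K_t=\lambda_2(d_*t)$. This is a point of $NP2$, hence a subset of $I$.

## 4. Consequences of the weak distributive law

We fix a concrete model. In this part, the only properties of $\lambda$ that we use are naturality and equation (1).

Let $\nu\in\mathbf GA$ and let $E\subseteq A$ be Borel. By Trick A there is a morphism $\rho\colon A\to N(A\times2)$ that maps $a$ to $\{(a,0),(a,1)\}$ if $a\in E$, and to $\{(a,0)\}$ otherwise. Let $M=\lambda(\rho_*\nu)$, a subset of $\mathbf G(A\times2)$. The *flip* over a Borel set $F\subseteq A$ is the map that exchanges $(a,0)$ and $(a,1)$ for $a\in F$ and fixes all other points.

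**Lemma 4.1.** *The set $M$ is non-empty, and is invariant under the flip over every Borel subset of $E$. Every $\theta\in M$ has first marginal $\nu$ and vanishes on $(A\smallsetminus E)\times\{1\}$. Moreover, $K_{\nu(E)}=\{\theta(A\times\{1\})\mid\theta\in M\}$.*

*Proof.* Let $r(a,i)$ be $(a,0)$ if $a\in E$, and $(a,i)$ otherwise. Then $Nr\circ\rho$ maps every $a$ to $\{(a,0)\}$. By naturality and (1), $\{r_*\theta\mid\theta\in M\}=\{\nu\otimes\delta_0\}$. This shows that $M$ is non-empty, and proves the second sentence.

The other claims follow from naturality: $N\sigma\circ\rho=\rho$ for every flip $\sigma$ over a subset of $E$, and $N\mathrm{pr}_2\circ\rho=d\circ\chi_E$. ∎

**Lemma 4.2.** *For every $t\in I$, $K_t$ is non-empty and $\inf K_t+\sup K_t=t$.*

*Proof.* Apply Lemma 4.1 with $A=2$, $E=\{1\}$ and $\nu=t$. For $\theta\in M$, the number $\theta(A\times\{1\})$ is the mass $s$ of the point $(1,1)$. Flipping over $E$ replaces it with $t-s$. Hence $K_t$ is invariant under $s\mapsto t-s$. ∎

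We can now show that binary choice entails the choice of a real number.

**Lemma 4.3.** *$I\in|NI|$.*

*Proof.* Apply Lemma 4.1 with $A=E=I$ and $\nu=\ell$. Each $\theta\in M$ is determined by the density $\varphi\colon I\to I$ of its restriction to $I\times\{1\}$, and $K_1$ is the set of the integrals $\int\varphi\,d\ell$.

Suppose that every such $\varphi$ equals $1/2$ almost everywhere, so that $K_1=\{1/2\}$. The set $3=\{0,1,2\}$ is in $|N3|$. Indeed, $b\mapsto\{b,b+1\}$ is a morphism by Trick A, and $3$ is the union of its values on $\{0,1\}$. For each $j\in3$, the map $\chi_{\{j\}}$ sends $3$ onto $\{0,1\}$, so by naturality it sends $\lambda(\delta_3)$ onto $\lambda(\delta_{\{0,1\}})=K_1$. Hence $\lambda(\delta_3)$ contains a probability measure that gives mass $1/2$ to each of three points, which is absurd.

Therefore, for some $\theta\in M$, one of the sets $\{\varphi<1/2\}$ and $\{\varphi>1/2\}$ has positive measure. Call it $F$. Flipping over $F\cap[0,s]$ adds $\int_{F\cap[0,s]}(1-2\varphi)\,d\ell$ to $\int\varphi\,d\ell$, and this is a continuous, non-constant function of $s$. So $K_1$ contains a non-degenerate interval. Some continuous map $I\to I$ sends $K_1$ onto $I$, and $K_1\in|NI|$, so $I\in|NI|$. ∎

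Call a morphism $c\colon2\to X$ *separating* if the map $t\in I\mapsto c_*t\in|PX|$ is injective.

**Lemma 4.4.** *If $c\colon2\to X$ is separating, then so is $Nc\circ d\colon2\to NX$.*

*Proof.* By naturality, $\lambda((Nc\circ d)_*t)=\{c_*s\mid s\in K_t\}$. This set determines $K_t$ because $c$ is separating, and $K_t$ determines $t$ by Lemma 4.2. ∎

A *test* for a subset $Z$ of $A$ consists of a separating morphism $c\colon2\to X$ and a morphism $g\colon A\to X$ such that $g(a)=c(\chi_Z(a))$ for every $a\in A$. The map $\chi_Z$ itself need not be a morphism.

**Proposition 4.5.** *Every projective set has a test. Every analytic set has a test with $c=d$.*

*Proof.* A Borel set $Z$ has the test $(\mathrm{id}_2,\chi_Z)$. If $(c,g)$ is a test for $Z$, then $(c\circ\neg,g)$ is a test for its complement, where $\neg$ exchanges $0$ and $1$.

Now let $Z$ be the projection of a set $Z'\subseteq A\times I$ that is disjoint from $A\times\{0\}$, and let $(c,g)$ be a test for $Z'$. By Lemma 4.3 and Trick A, there is a morphism $g'\colon A\to NX$ with $g'(a)=\{g(a,w)\mid w\in I\}$. This set is $\{c(0),c(1)\}$ if $a\in Z$, and $\{c(0)\}$ otherwise. Hence $(Nc\circ d,g')$ is a test for $Z$, by Lemma 4.4.

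Since $(0,1]$ is an uncountable standard Borel space, every analytic set is such a projection of a Borel set, and every $\boldsymbol\Sigma^1_{n+1}$ set is such a projection of a $\boldsymbol\Pi^1_n$ set. We conclude by induction on $n$. ∎

## 5. The impossibility theorems

**Theorem 5.1.** *Let $P$ be the Giry monad on measurable spaces, or the probability monad on quasi-Borel spaces. No strong monad of sets with binary choice has a weak distributive law over $P$.*

*Proof.* In both cases, items 1–3 of Definition 3.1 hold and $J$ is full (see [14] for quasi-Borel spaces). In both cases, two elements of $PX$ are equal as soon as they agree on all the subsets of $X$ whose characteristic map is a morphism $X\to2$.

Assume that $N$ and $\lambda$ exist. By Lemma 4.4, $d$ is separating, so $\delta_{d(0)}\ne\delta_{d(1)}$. Hence there is a morphism $h\colon N2\to2$ such that $h\circ d$ is the identity. Let $Z\subseteq I$ be analytic and not Borel, and let $(d,g)$ be a test for $Z$. Then $h\circ g=\chi_Z$ is a morphism from $I$ to $2$, hence is Borel, a contradiction. ∎

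**Remark 5.2.** This proof only uses item 4 of Definition 3.1 on standard Borel spaces, with unions understood as Kleisli extensions. It therefore also excludes strong monads of lower sets or of upper sets with binary choice, for any choice of orderings that is discrete on standard Borel spaces.

Call $Z\subseteq I\times I$ *paradoxical* if $\{y\mid(x,y)\in Z\}$ is $\ell$-null for every $x$, and $\{x\mid(x,y)\notin Z\}$ is $\ell$-null for every $y$.

**Theorem 5.3.** *If there is a concrete model, then no projective set is paradoxical.*

*Proof.* Let $Z$ be projective and paradoxical, and let $(c,g)$ be a test for $Z$, with $g\colon I\times I\to X$. Let $k\colon I\to\mathbf G(I\times I)$ be the kernel $x\mapsto\delta_x\otimes\ell$, and consider the morphism $u=Pg\circ k\colon I\to PX$.

Fix $x\in I$. Since $Z_x$ is null, there is a Borel map $h\colon I\to I\times I$ whose range is disjoint from $Z$ and such that $h_*\ell=k(x)$. The morphism $g\circ h$ maps every point to $c(0)$, so by well-pointedness it is the composite of $c$ with the constant map $0$. Hence $u(x)=(g\circ h)_*\ell=\delta_{c(0)}$.

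This holds for every $x$. By well-pointedness again, $u$ is the composite of $\eta^P\circ c$ with the constant map $0$. Since $\mu^P$ is natural and $P$ extends the Giry monad,
$$g_*(\ell\otimes\ell)=g_*\bigl(\mu^{\mathbf G}(k_*\ell)\bigr)=\mu^P(u_*\ell)=\delta_{c(0)}.$$

Let $\tau(x,y)=(y,x)$. The complement of $\tau^{-1}(Z)$ is paradoxical too, and has the test $(c\circ\neg,g\circ\tau)$. The same computation gives $(g\circ\tau)_*(\ell\otimes\ell)=\delta_{c(1)}$. But $\tau$ preserves $\ell\otimes\ell$, so $\delta_{c(0)}=\delta_{c(1)}$. This is impossible since $c$ is separating. ∎

Given a real $z$ such that $A$ and $\nu\in\mathbf GA$ are coded in $L[z]$, a point of $A$ is *$\nu$-random over $L[z]$* if it lies in no $\nu$-null Borel set coded in $L[z]$.

**Corollary 5.4.** *If there is a concrete model, then for every real $z$ there is an $\ell$-random point over $L[z]$. In particular, there is no concrete model if $V=L$.*

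*Proof.* Assume that there is no such point for some $z$. The reals of $L[z]$ are well-ordered by a $\Sigma^1_2(z)$ relation, in order type at most $\omega_1$ [16]. Let $\mathrm{rk}(x)$ be the position of the first code of a null Borel set containing $x$. For every countable ordinal $\gamma$, the set $\{x\mid\mathrm{rk}(x)\le\gamma\}$ is included in a countable union of null sets. Hence $\{(x,y)\mid\mathrm{rk}(y)\le\mathrm{rk}(x)\}$ is paradoxical. It is also projective, contradicting Theorem 5.3. ∎

**Remark 5.5.** The conclusion of Corollary 5.4 is equivalent to the Lebesgue measurability of all $\boldsymbol\Delta^1_2$ sets [15]. A measurable cardinal does not guarantee a concrete model either: in $L[U]$ the reals have a projective well-ordering of type $\omega_1$ [26], which yields a projective paradoxical set.

# Part II. A weak distributive law on sets

Let $L(\mathbb R)$ be the least inner model of ZF that contains all the reals. It contains all Borel sets, maps and measures. Each of its elements is definable in it from an ordinal and a real; more precisely, there is a surjection $\Phi\colon\mathrm{Ord}\times I\to L(\mathbb R)$ that is definable in $L(\mathbb R)$ [16].

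Let $\mathbf S$ be the category of those sets and functions of $L(\mathbb R)$ that have rank less than $\omega+\omega$. This is a small well-pointed topos. In this part, *set* and *function* refer to $\mathbf S$, except in statements about forcing.

## 6. Large sets

**Definition 6.1.** A *notion of largeness* is an assignment, belonging to $L(\mathbb R)$, of a filter of *$\nu$-large* subsets of $A$ to every $\nu\in\mathbf GA$, such that:

- **(L1)** a Borel set is $\nu$-large if and only if it has measure $1$;
- **(L2)** for every Borel map $f$, a set $Z$ is $f_*\nu$-large if and only if $f^{-1}(Z)$ is $\nu$-large;
- **(L3)** for every kernel $k\colon A\to\mathbf GB$, a set $Z\subseteq A\times B$ is $(\nu\ltimes k)$-large if and only if $\{a\mid Z_a\text{ is }k(a)\text{-large}\}$ is $\nu$-large;
- **(L4)** if all the sections $Z_a$ of $Z\subseteq A\times B$ are non-empty, then $Z$ is $\pi$-large for some $\pi\in\mathbf G(A\times B)$ with first marginal $\nu$.

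Let $\mathbb B$ be the measure algebra of $I^{\omega_1}$. Forcing with $\mathbb B$ preserves $\omega_1$. We identify a $\mathbb B$-generic filter over $L[z]$ with a sequence $H\in I^{\omega_1}$ whose countable initial segments are all random over $L[z]$ for the product measure. We use the following standard facts [19, 28], in which all measures and kernels are coded in $L[z]$.

- **(a)** If $x$ is random over $L[z]$, then every real of $L[z,x]$ is the value at $x$ of a Borel map coded in $L[z]$. Every $\mathbb B$-name for a real is equivalent to a Borel function of a countable initial segment of the generic sequence.
- **(b)** For every formula $\psi$ with parameters in $L[z]$, there is a Borel set coded in $L[z]$ whose $\nu$-random points are exactly the $\nu$-random points $x$ such that $L[z,x]\models\psi(x)$.
- **(c)** $\mathbb B$ is weakly homogeneous, so every statement with parameters in the ground model has Boolean value $0$ or $1$.
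- **(d)** A pair $(x,y)$ is $(\nu\ltimes k)$-random over $L[z]$ if and only if $x$ is $\nu$-random over $L[z]$ and $y$ is $k(x)$-random over $L[z,x]$.

Fact (d) is usually stated for product measures, and the proof for kernels is the same. If $x$ is random, then the $x$-section of a $(\nu\ltimes k)$-null Borel set coded in $L[z]$ is $k(x)$-null. Conversely, every $k(x)$-null Borel set coded in $L[z,x]$ is included in such a section, as one sees by applying (a) to the code of a null $G_\delta$ superset.

The next lemma is also known. We include its proof because everything in this section rests on it.

**Lemma 6.2.** *Let $G$ be $\mathbb B$-generic over $L$. For every real $z$ of $L[G]$, we have $L[G]=L[z][H]$ for some $\mathbb B$-generic $H$ over $L[z]$.*

*Proof.* By (a), $z=F(G{\restriction}\gamma)$ for some $\gamma<\omega_1$ and some Borel map $F$ coded in $L$. View $F$ as a map on $I^{\gamma+1}$ that ignores the last coordinate, and let $\nu$ be the image of the product measure under $F$. The conditional measures along $F$ are atomless, because of that last coordinate.

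By Rokhlin's skew product theorem [22], applied in $L$, there is a Borel map $F'\colon I^{\gamma+1}\to I$ such that $\langle F,F'\rangle$ is an isomorphism, modulo null sets, from the product measure to $\nu\otimes\ell$. Let $H$ consist of $F'(G{\restriction}(\gamma+1))$ followed by the coordinates of $G$ above $\gamma$. Then $G$ can be recovered from $z$ and $H$. For every countable $\gamma'$, the pair $(z,H{\restriction}\gamma')$ is $(\nu\otimes\ell^{\gamma'})$-random over $L$. By (d), $H$ is generic over $L[z]$. ∎

**Proposition 6.3.** *Let $G$ be $\mathbb B$-generic over $L$. In $L[G]$, there is a notion of largeness.*

*Proof.* Call $Z\subseteq A$ $\nu$-large if, for some real $z$ such that $A$ and $\nu$ are coded in $L[z]$, $Z$ contains every $\nu$-random point over $L[z]$. This is definable in $L(\mathbb R)$. The large sets form a filter, since two reals can be merged into one.

By Lemma 6.2 there is an $\ell$-random point over every $L[z]$. Apply Fact 2.1(1), in $L[z]$, to $\nu$ conditioned on a Borel set of positive measure coded in $L[z]$. This shows that every such set contains a $\nu$-random point over $L[z]$, and (L1) follows.

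We claim that:

$(*)$ *if $A$ and $\nu$ are coded in $L[z]$, and $Z\subseteq A$ is definable from $z$ and ordinals, then $Z$ is $\nu$-large if and only if it contains every $\nu$-random point over $L[z]$.*

Let $\varphi$ define $Z$. By Lemma 6.2 and (c), $x\in Z$ if and only if $L[z,x]$ satisfies "$\mathbb B$ forces $\varphi(x)$". By (b), some Borel set $Z'$ coded in $L[z]$ has the same random points over $L[z]$ as $Z$. Assume that $Z$ is large, with witness $z'$. If $\nu(Z')<1$, then the complement of $Z'$ contains a random point over $L[z,z']$, and that point would be both in $Z$ and outside $Z$. Hence $\nu(Z')=1$, so every random point over $L[z]$ is in $Z'$, hence in $Z$. The converse holds by definition.

(L3). Choose $z$ so that $A$, $B$, $\nu$ and $k$ are coded in $L[z]$, and $Z$ is definable from $z$ and ordinals. By $(*)$ and (d), $Z$ is large if and only if, for every $\nu$-random $a$ over $L[z]$, the section $Z_a$ contains every $k(a)$-random point over $L[z,a]$. By $(*)$ for the real $(z,a)$, the latter condition says that $Z_a$ is $k(a)$-large. The set $\{a\mid Z_a\text{ is }k(a)\text{-large}\}$ is definable from $z$ and ordinals, so a third use of $(*)$ gives (L3).

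(L2). Let $f\colon A\to B$, $Z\subseteq B$, and $\pi=\langle\mathrm{id},f\rangle_*\nu$. By (L1), $Z$ is $\delta_b$-large if and only if $b\in Z$. So by (L3), $A\times Z$ is $\pi$-large if and only if $f^{-1}(Z)$ is $\nu$-large. Largeness is invariant under exchanging the two factors, so we may also apply (L3) to the disintegration of $\pi$ over its second marginal. This shows that $A\times Z$ is $\pi$-large if and only if $Z$ is $f_*\nu$-large.

(L4). By Fact 2.1(1) and (L2), we may assume that $A=I$ and $\nu=\ell$. Let $Z$ be defined by a formula $\varphi(x,y)$ from ordinals and a real $z$, with $B$ coded in $L[z]$. By Lemma 6.2 and (c), $\mathbb B$ forces $\forall x\in I\ \exists y\in B\ \varphi(x,y)$ over $L[z]$. By the maximum principle and (a), there are a countable ordinal $\gamma\ge1$ and a Borel map $F\colon I^\gamma\to B$ coded in $L[z]$ such that $\mathbb B$ forces $\varphi(\dot H_0,F(\dot H{\restriction}\gamma))$, where $\dot H$ names the generic sequence.

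Let $w\in I^\gamma$ be random over $L[z]$. By Lemma 6.2, $L[G]=L[z,w][H']$ with $H'$ generic over $L[z,w]$. By (d), $w$ followed by $H'$ is generic over $L[z]$, and it generates $L[G]$. Hence $(w_0,F(w))\in Z$. By (L2), $Z$ is large for the image of $\ell^\gamma$ under $w\mapsto(w_0,F(w))$. That measure has first marginal $\ell$. ∎

**Proposition 6.4.** *If there is a proper class of Woodin cardinals, then there is a notion of largeness.*

*Proof.* Solovay [28] showed that, after Lévy-collapsing an inaccessible cardinal to $\omega_1$, the following sentence holds in $L(\mathbb R)$: for every $Z\subseteq I\times I$ with non-empty sections, there is a Borel map $h$ such that $(x,h(x))\in Z$ outside an $\ell$-null set. Under our assumption, set forcing does not change the theory of $L(\mathbb R)$ (Woodin, see [20]). So the sentence already holds in $L(\mathbb R)$.

Applied to graphs of characteristic maps, it shows that every subset of $I$ in $L(\mathbb R)$ is Lebesgue measurable. By Fact 2.1(1) and the measurability of analytic sets, every subset of a standard Borel space in $L(\mathbb R)$ is then universally measurable. Let the $\nu$-large sets be those of measure $1$. Properties (L1)–(L3) are classical for universally measurable sets. For (L4), reduce to $\nu=\ell$ as above and take $\pi=\langle\mathrm{id},h\rangle_*\ell$. ∎

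## 7. The monad of random elements

We fix a notion of largeness, and we say that a property holds for *almost all* points, or *almost everywhere*, if it holds on a large set. By (L1), this has its usual meaning for Borel properties.

An *extension* of $(A,\nu)$ is a pair $(A',\nu')$ with a Borel map $e\colon A'\to A$ such that $e_*\nu'=\nu$. When passing to an extension, we silently compose all functions on $A$ with $e$. By (L2), this preserves and reflects statements that hold almost everywhere. The following replaces the axiom of choice.

**Trick B.** *Let $Y$ be a set and $Z\subseteq A\times Y$, with $Z_a$ non-empty for almost all $a$. After passing to an extension, there is a function $\sigma\colon A\to Y$ such that $\sigma(a)\in Z_a$ for almost all $a$. If $Y$ is standard Borel, then $\sigma$ can be taken to be Borel.*

*Proof.* Large sets are non-empty, so $Y$ is non-empty. Replacing the empty sections by $Y$, we may assume that no section is empty. If $Y$ is standard Borel, use the extension $(A\times Y,\pi)$ given by (L4), and let $\sigma$ be the second projection.

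In general, let $\gamma(a)$ be the least ordinal such that $\Phi(\gamma(a),w)\in Z_a$ for some $w\in I$. Apply (L4) to the set $\{(a,w)\mid\Phi(\gamma(a),w)\in Z_a\}$. Define $\sigma(a,w)=\Phi(\gamma(a),w)$ on that set, and give $\sigma$ a constant value elsewhere. ∎

A *random element* of a set $X$ is a measure $\nu\in\mathbf GA$ together with an arbitrary function $f\colon A\to X$. Two random elements $(\nu,f)$ and $(\nu',f')$ are *equivalent* if, for some coupling $\pi$ of $\nu$ and $\nu'$, we have $f(a)=f'(a')$ for $\pi$-almost all $(a,a')$. By (L2), this means that $f$ and $f'$ agree almost everywhere on a common extension.

This relation is reflexive and symmetric. It is transitive because, by Lemma 2.2(1), any two extensions of the same space have a common extension over that space. Every random element is equivalent to one defined on $(I,\ell)$, so the classes $[\nu,f]$ form a set $PX$. We let $Ph[\nu,f]=[\nu,h\circ f]$, and we let $\eta^P(x)=\delta_x$ be the class of the constant function with value $x$.

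A triple $(\nu,k,f)$, where $\nu\in\mathbf GA$, $k\colon A\to\mathbf GB$ is a kernel and $f\colon A\times B\to X$, *presents* the element
$$\Xi=\bigl[\nu,\ a\mapsto[k(a),f(a,\cdot)]\bigr]$$
of $PPX$. By Trick B with $Y=X^I$, every element of $PPX$ has a presentation, even one with $A=B=I$, $\nu=\ell$ and $k$ constantly $\ell$.

**Lemma 7.1.** *The element $\mu^P(\Xi)=[\nu\ltimes k,f]$ of $PX$ does not depend on the presentation of $\Xi$.*

*Proof.* Passing to an extension of $(A,\nu)$ does not change $[\nu\ltimes k,f]$. So we may assume that the two presentations are $(\nu,k,f)$ and $(\nu,k',f')$, and that $[k(a),f(a,\cdot)]=[k'(a),f'(a,\cdot)]$ for almost all $a$.

By Trick B, after a further extension, there is a kernel $r\colon A\to\mathbf G(B\times B')$ with the following property: for almost all $a$, $r(a)$ is a coupling of $k(a)$ and $k'(a)$, and $f(a,b)=f'(a,b')$ for $r(a)$-almost all $(b,b')$. Being a coupling is a Borel condition, so by (L1), $\nu\ltimes r$ is a common extension of $\nu\ltimes k$ and $\nu\ltimes k'$. By (L3), $f$ and $f'$ agree almost everywhere on it. ∎

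**Proposition 7.2.** *$(P,\eta^P,\mu^P)$ is a commutative monad on $\mathbf S$, and it extends the Giry monad.*

*Proof.* Naturality is immediate on presentations. The two unit laws follow by taking $A$ or $B$ to be a one-point space.

By Trick B with $Y=X^{I\times I}$, every element of $PPPX$ has the form $[\nu,a\mapsto[\ell,b\mapsto[\ell,f(a,b,\cdot)]]]$. Both $\mu^P\circ P\mu^P$ and $\mu^P\circ\mu^PP$ map it to $[\nu\otimes\ell\otimes\ell,f]$. The strength is $(x,[\nu,f])\mapsto[\nu,a\mapsto(x,f(a))]$. Both of the resulting maps $PX\times PY\to P(X\times Y)$ send $([\nu,f],[\nu',f'])$ to $[\nu\otimes\nu',f\times f']$, so the monad is commutative.

The map $\nu\mapsto[\nu,\mathrm{id}]$ from $\mathbf GA$ to $PA$ is natural and preserves units. It is injective because, by (L1), a coupling for which the diagonal is large has equal marginals. It is surjective because, by Trick B applied to its graph, every random element of $A$ agrees almost everywhere with a Borel map on some extension.

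Finally, the image of $\Theta\in\mathbf{GG}A$ in $PPA$ is presented by $(\Theta,\mathrm{id},\mathrm{pr}_2)$. Its multiplication is $[\Theta\ltimes\mathrm{id},\mathrm{pr}_2]=[\mu^{\mathbf G}(\Theta),\mathrm{id}]$. ∎

**Proposition 7.3.** *The monad $P$ is nearly cartesian.*

*Proof.* It preserves surjections by Trick B.

Consider functions $h\colon X\to W$ and $h'\colon Y\to W$, and elements of $PX$ and $PY$ with the same image in $PW$. On a common extension, they are represented by functions $f$ and $g$ such that $h\circ f=h'\circ g$ almost everywhere. After modification outside a large set, $\langle f,g\rangle$ is a random element of $X\times_WY$, with the required images.

For the multiplication, let $h\colon X\to Y$. Let $\Xi\in PPY$ be presented by $(\nu,k,g)$, and let $\xi=[\alpha,f]\in PX$, with $f\colon C\to X$, satisfy $Ph(\xi)=\mu^P(\Xi)$. There is a coupling $\pi\in\mathbf G(A\times B\times C)$ of $\nu\ltimes k$ and $\alpha$ such that $g(a,b)=h(f(c))$ almost everywhere.

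Disintegrate $\pi$ as $\nu\ltimes r$, with $r\colon A\to\mathbf G(B\times C)$. For almost all $a$, the first marginal of $r(a)$ is $k(a)$, by uniqueness of disintegrations. By (L3), for almost all $a$, we have $g(a,b)=h(f(c))$ for $r(a)$-almost all $(b,c)$.

Let $\Xi'\in PPX$ be presented by $(\nu,r,(a,b,c)\mapsto f(c))$. Then $\mu^P(\Xi')=\xi$. For almost all $a$ we have $[r(a),(b,c)\mapsto h(f(c))]=[k(a),g(a,\cdot)]$, so $PPh(\Xi')=\Xi$. ∎

## 8. The weak distributive law

Let $N$ be the non-empty powerset monad of $\mathbf S$. A *selection* of a random element $(\nu,F)$ of $NX$ is a random element $f$ of $X$, defined on an extension of $\nu$, such that $f(a)\in F(a)$ for almost all $a$.

**Theorem 8.1.** *If there is a notion of largeness, then $\mathbf S$, $P$ and $N$ are part of a concrete model. Its weak distributive law maps $[\nu,F]$ to the set of the classes of the selections of $(\nu,F)$.*

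*Proof.* Let $J$ be the inclusion of $\mathbf{Bor}$ into $\mathbf S$. Items 1, 2 and 4 of Definition 3.1 are clear, and item 3 is Proposition 7.2. Item 5 follows from Proposition 7.3 and Theorem 2.3.

For the formula, apply Theorem 2.3 to the membership relation $R\subseteq NX\times X$, for which $\ulcorner R\urcorner$ is the identity. Then $\lambda[\nu,F]$ consists of the second components of those random elements of $R$ whose first component is equivalent to $(\nu,F)$. Passing to a common extension, these are the classes of the selections. ∎

Combining Corollary 5.4 with Propositions 6.3 and 6.4 and Theorem 8.1, we reach our main result.

**Theorem 8.2.** *If ZFC is consistent, then the statement "there is a small concrete model" is independent of ZFC. More precisely:*

1. *if $V=L$, then there is no concrete model, small or not;*
2. *if $V$ is obtained by adding $\aleph_1$ random reals to $L$, or if there is a proper class of Woodin cardinals, then there is a small concrete model in which $\mathbf C$ is a topos, $P$ is commutative, and $N$ is the full non-empty powerset monad of $\mathbf C$.*

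## 9. The associated weak composite monad

Call $K\subseteq PX$ *strongly convex* if it contains the barycentre $\mu^P[\nu,F]$ of every random element $F\colon A\to K$.

**Proposition 9.1.** *The weak composite monad of the model of Theorem 8.1 maps $X$ to the set of non-empty strongly convex subsets of $PX$.*

*Proof.* The selections of the constant random set $K$ are the random elements of $K$, up to modification outside a large set. So the idempotent $N\mu^P\circ\lambda P\circ\eta^PNP$ maps $K$ to the set of barycentres of random elements of $K$. That set contains $K$, and it equals $K$ exactly when $K$ is strongly convex. ∎

This is the counterpart of the monad of convex sets of distributions of [12], with arbitrary mixtures in place of finite ones.

# Part III. A weak distributive law on sheaves

We return to ZFC alone. The countable jointly surjective families of Borel maps generate a Grothendieck topology on $\mathbf{Bor}$. Let $\mathcal B$ be its topos of sheaves. By Fact 2.1(3), representable presheaves are sheaves. Hence the Yoneda embedding $J\colon\mathbf{Bor}\to\mathcal B$ is full and faithful, and preserves countable limits and countable coproducts.

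Let $\mathcal F\supseteq\mathcal B$ be the category of presheaves that send countable coproducts to products. For $x\in X(B)$ and $h\colon C\to B$, we write $x\cdot h\in X(C)$ for the restriction of $x$ along $h$. A morphism $f\colon X\to Y$ of $\mathcal F$ is *locally surjective* if, for every $y\in Y(B)$, there are a Borel surjection $q\colon C\to B$ and an $x\in X(C)$ such that $f(x)=y\cdot q$.

Sheafification $\mathbf a\colon\mathcal F\to\mathcal B$ is a reflection and preserves finite limits. The morphism $\mathbf af$ is epic if and only if $f$ is locally surjective. It is invertible if and only if both $f$ and the diagonal $X\to X\times_YX$ are locally surjective [21, Chapter III].

## 10. The probability monad

As in [29], we start from the left Kan extension $T$ of $\mathbf G$ to presheaves. An element of $TX(A)$ is a class $[x,k]$, where $x\in X(B)$ and $k\colon A\to\mathbf GB$ is a kernel, modulo the equivalence relation generated by
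$$[x\cdot h,k]=[x,\mathbf Gh\circ k].$$
Restriction acts on $k$ by precomposition. The unit, the multiplication and the pairing $TX\times TY\to T(X\times Y)$ are:
$$\eta(x)=[x,\delta],\qquad\mu\bigl[[x,k],k'\bigr]=[x,\mu^{\mathbf G}\circ\mathbf Gk\circ k'],$$
$$[x,k]\otimes[y,k']=[(x\cdot\mathrm{pr}_1,y\cdot\mathrm{pr}_2),k\otimes k'].$$
We have $TJ\cong J\mathbf G$, and both $T$ and binary products preserve colimits of presheaves in each variable. So the laws of a commutative monad need only be checked on representables, where they are those of $\mathbf G$. The strength is $\mathrm{st}(x,\xi)=\eta(x)\otimes\xi$.

**Lemma 10.1.** *Let $x\in X(B)$ and $x'\in X(B')$. Then $[x,k]=[x',k']$ in $TX(A)$ if and only if there are Borel maps $p\colon C\to B$, $p'\colon C\to B'$ and $r\colon A\to\mathbf GC$ such that $x\cdot p=x'\cdot p'$, $\mathbf Gp\circ r=k$ and $\mathbf Gp'\circ r=k'$.*

*Proof.* Such a *witness* gives $[x,k]=[x\cdot p,r]=[x'\cdot p',r]=[x',k']$. Conversely, having a witness is a reflexive and symmetric relation that contains the generating pairs. It is transitive: take the pullback of two witnesses over the middle space, and combine their kernels using the Borel section of Lemma 2.2(1). ∎

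**Lemma 10.2.** *The monad $T$ restricts to $\mathcal F$, where it preserves locally surjective morphisms. The following squares have objectwise surjective comparison maps:*

1. *the images of pullbacks under $T$;*
2. *the naturality squares of $\mu$;*
3. *the naturality squares of $\mathrm{st}$ in its second variable.*

*Proof.* Let $X\in\mathcal F$ and $A=\coprod_nA_n$. Elements $[x_n,k_n]\in TX(A_n)$ with $x_n\in X(B_n)$ glue to an element of $TX(A)$, by gluing the $x_n$ over $\coprod_nB_n$. Witnesses glue in the same way, so that element is unique. Hence $TX\in\mathcal F$.

Let $f\colon X\to Y$ be locally surjective and $[y,k]\in TY(A)$, with $y\in Y(B)$. Choose a Borel surjection $q\colon C\to B$ and an $x$ such that $f(x)=y\cdot q$. By Fact 2.1(2), the projection $A\times_{\mathbf GB}\mathbf GC\to A$ is surjective. The restriction of $[y,k]$ along it is $Tf[x,k']$, where $k'$ is the other projection. Hence $Tf$ is locally surjective.

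1. Let $f\colon X\to W$ and $g\colon Y\to W$, and assume that $[f(x),k]=[g(y),k']$. Given a witness $(p,p',r)$, the element $[(x\cdot p,y\cdot p'),r]$ of $T(X\times_WY)(A)$ maps to $[x,k]$ and to $[y,k']$.

2. Let $f\colon X\to Y$. Every element of $TTY(A)$ can be written as $\Xi=[[y,\mathrm{id}_{\mathbf GB}],\theta]$ with $\theta\colon A\to\mathbf{GG}B$. Assume that $Tf[x,k]=\mu(\Xi)$, namely that $[f(x),k]=[y,\mu^{\mathbf G}\circ\theta]$, with witness $(p,q,r)$. Lemma 2.2(2), applied to $q\colon C\to B$, yields a Borel map $\theta'\colon A\to\mathbf{GG}C$ such that $\mu^{\mathbf G}\circ\theta'=r$ and $\mathbf{GG}q\circ\theta'=\theta$. Let $\Xi'=[[x\cdot p,\mathrm{id}_{\mathbf GC}],\theta']$. Then $\mu(\Xi')=[x\cdot p,r]=[x,k]$, and
$$TTf(\Xi')=\bigl[[y\cdot q,\mathrm{id}],\theta'\bigr]=\bigl[[y,\mathbf Gq],\theta'\bigr]=\Xi.$$

3. Let $g\colon Y'\to Y$, and let $\zeta\in T(X\times Y')(A)$ satisfy $T(\mathrm{id}\times g)(\zeta)=\mathrm{st}(x,\xi)$. Then $T\mathrm{pr}_1(\zeta)=[x,\delta]$. By Lemma 10.1 we can write $\zeta=[(x\cdot p,y),r]$, where $p\colon C\to A$, $y\in Y'(C)$ and $\mathbf Gp\circ r=\delta$. Each $r(a)$ is concentrated on $p^{-1}(a)$, so $\mathbf G\langle p,\mathrm{id}\rangle\circ r=\delta\otimes r$. Hence $\zeta=\mathrm{st}(x,[y,r])$. Projecting onto the second factor gives $Tg[y,r]=\xi$. ∎

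**Proposition 10.3.** *The functor $P=\mathbf aT$ is a commutative, nearly cartesian monad on $\mathcal B$ that extends the Giry monad. The naturality squares of its strength in the second variable are near pullbacks.*

*Proof.* Assume that $\mathbf af$ is invertible, where $f\colon X\to Y$ is in $\mathcal F$. Then $f$ and its diagonal $\Delta$ are locally surjective. The diagonal of $Tf$ is $T\Delta$ followed by the comparison map $T(X\times_YX)\to TX\times_{TY}TX$. By Lemma 10.2, both $Tf$ and its diagonal are locally surjective, so $\mathbf aTf$ is invertible.

Taking for $f$ the unit of the reflection, we obtain a natural isomorphism $\mathbf aT\cong P\mathbf a$. Since $\mathbf a$ is a reflection, precomposition with $\mathbf a$ is full and faithful on functor categories. Since $\mathbf a$ also preserves finite products, the unit, multiplication and pairing of $T$ induce unique natural transformations for $P$, which satisfy the same equations. We have $PJ\cong\mathbf aJ\mathbf G\cong J\mathbf G$, compatibly with this structure.

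The remaining claims follow from Lemma 10.2, because $\mathbf a$ preserves pullbacks and sends locally surjective morphisms to epimorphisms. ∎

## 11. The weak distributive law

For an analytic set $Z\subseteq A$, let $\widetilde Z$ be the subsheaf of $JA$ consisting of the Borel maps whose range is included in $Z$. If $Z$ is the range of a Borel map $h\colon C\to A$, then $\widetilde Z$ is the image of $Jh$ in $\mathcal B$. Indeed, the pullback of $h$ along any Borel map with range in $Z$ is a Borel surjection.

For an analytic set $Z\subseteq A\times B$, let $Z^\sharp\subseteq\mathbf GA\times\mathbf GB$ be the set of pairs of measures that have a coupling giving measure $1$ to $Z$.

**Theorem 11.1.** *There is a weak distributive law $\lambda$ of the monad $N$ of inhabited subobjects over $P$ on the topos $\mathcal B$. It commutes with the strengths, so the weak composite monad is strong. For every analytic set $Z\subseteq A\times B$ with non-empty sections, $Z^\sharp$ is analytic and*
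$$\lambda\circ P\ulcorner\widetilde Z\urcorner=\ulcorner\widetilde{Z^\sharp}\urcorner.$$

*Proof.* The law exists by Proposition 10.3 and Theorem 2.3.

Let $R\subseteq NY\times Y$ be the membership relation, with projections $p$ and $q$, and write ${}^\circ$ for the converse of a relation. In relational notation, compatibility with the strengths reads
$$\overline P(\mathrm{id}\times R)\circ\mathrm{st}=\mathrm{st}\circ(\mathrm{id}\times\overline PR).$$
We have $\overline PR=Pq\circ(Pp)^\circ$, and similarly for $\mathrm{id}\times R$. The naturality square of $\mathrm{st}$ at $p$ is a near pullback, which means that $P(\mathrm{id}\times p)^\circ\circ\mathrm{st}=\mathrm{st}\circ(\mathrm{id}\times Pp)^\circ$. Naturality at $q$ then gives the required equation. The idempotent that defines the weak composite monad, its unit and its multiplication are built from transformations that commute with the strengths, so that monad is strong.

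Finally, let $Z$ be the range of a Borel map $h\colon C\to A\times B$. Then $JC\to\widetilde Z$ is epic, and $P$ preserves epimorphisms. Hence $\overline P\widetilde Z$ is the image under $J$ of the Borel map $\mathbf GC\to\mathbf GA\times\mathbf GB$ that sends $\alpha$ to the marginals of $h_*\alpha$.

The range of that map is analytic and included in $Z^\sharp$. Conversely, a coupling that gives measure $1$ to $Z$ is concentrated on a Borel subset of $Z$, so it has the form $h_*\alpha$ by Fact 2.1(2). The range is therefore $Z^\sharp$, and Theorem 2.3 gives the formula. ∎

In other words, if $a$ is drawn according to $\nu$, then $\lambda$ maps the random set $Z_a$ to the set of all the distributions that one can obtain by choosing a point of $Z_a$, possibly at random.

**Remark 11.2.** The topos $\mathcal B$ is not well-pointed: the Borel maps with countable range form a proper subobject of $JI$ that contains all of its points. By Theorem 8.2, no construction carried out in ZFC alone can turn it into a concrete model.

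## References

[1] Q. Aristote. Monotone weak distributive laws over the lifted powerset monad in categories of algebras. STACS 2025; arXiv:2507.13058.

[2] M. Barr. Relational algebras. Lecture Notes in Math. 137, 1970.

[3] J. Beck. Distributive laws. Lecture Notes in Math. 80, 1969.

[4] D. P. Bertsekas, S. E. Shreve. *Stochastic Optimal Control: The Discrete-Time Case.* Academic Press, 1978.

[5] G. Böhm. The weak theory of monads. Adv. Math. 225, 2010.

[6] A. Carboni, G. M. Kelly, R. J. Wood. A 2-categorical approach to change of base and geometric morphisms I. Cahiers Topologie Géom. Différentielle Catég. 32, 1991.

[7] H. Friedman. A consistent Fubini–Tonelli theorem for nonmeasurable functions. Illinois J. Math. 24, 1980.

[8] R. Garner. The Vietoris monad and weak distributive laws. Appl. Categ. Structures 28, 2020.

[9] M. Giry. A categorical approach to probability theory. Lecture Notes in Math. 915, 1982.

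[10] J. Goubault-Larrecq. Weak distributive laws between monads of continuous valuations and of non-deterministic choice. arXiv:2408.15977, 2024.

[11] J. Goubault-Larrecq. Distributing retractions, weak distributive laws and applications to monads of hyperspaces, continuous valuations and measures. arXiv:2507.18418, 2025.

[12] A. Goy, D. Petrişan. Combining probabilistic and non-deterministic choice via weak distributive laws. LICS 2020.

[13] A. Goy, D. Petrişan, M. Aiguier. Powerset-like monads weakly distribute over themselves in toposes and compact Hausdorff spaces. ICALP 2021.

[14] C. Heunen, O. Kammar, S. Staton, H. Yang. A convenient category for higher-order probability theory. LICS 2017.

[15] J. I. Ihoda, S. Shelah. $\Delta^1_2$-sets of reals. Ann. Pure Appl. Logic 42, 1989.

[16] T. Jech. *Set Theory*, 3rd edition. Springer, 2003.

[17] O. Kallenberg. *Random Measures, Theory and Applications.* Springer, 2017.

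[18] A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.

[19] K. Kunen. Random and Cohen reals. In *Handbook of Set-Theoretic Topology*, North-Holland, 1984.

[20] P. B. Larson. *The Stationary Tower.* American Mathematical Society, 2004.

[21] S. Mac Lane, I. Moerdijk. *Sheaves in Geometry and Logic.* Springer, 1992.

[22] V. A. Rokhlin. On the fundamental ideas of measure theory. Mat. Sbornik 25, 1949.

[23] M. Sabok, S. Staton, D. Stein, M. Wolman. Probabilistic programming semantics for name generation. POPL 2021.

[24] G. E. Sacks. Measure-theoretic uniformity in recursion theory and set theory. Trans. Amer. Math. Soc. 142, 1969.

[25] W. Sierpiński. Sur les rapports entre l'existence des intégrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et $\int_0^1dx\int_0^1f(x,y)dy$. Fund. Math. 1, 1920.

[26] J. H. Silver. Measurable cardinals and $\Delta^1_3$ well-orderings. Ann. of Math. 94, 1971.

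[27] A. Simpson. Synthetic probability theory. Talk at the workshop Categorical Probability and Statistics, 2020.

[28] R. M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. Ann. of Math. 92, 1970.

[29] S. Staton, H. Yang, F. Wood, C. Heunen, O. Kammar. Semantics for probabilistic programming: higher-order functions, continuous distributions, and soft constraints. LICS 2016.

[30] D. Varacca, G. Winskel. Distributing probability over non-determinism. Math. Structures Comput. Sci. 16, 2006.
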